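\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Two-body Hamiltonians with arbitrary convergence order for one-dimensional quantum gases in a truncated Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calculations for particles with contact interactions converge slowly in the number $M$ of single-particle modes. Rescaling the coupling constant leaves an error of order $M^{-2}$ or larger, and schemes with three-body terms have been observed to reach third or fourth order. We prove that one- and two-body terms suffice for every order. For each $p$ we construct a Hermitian Hamiltonian on $M$ modes, independent of energy and particle number, that reproduces the low-lying spectrum of a repulsive one-dimensional gas within $M^{-p}$. An explicit isometry recovers eigenstates and time evolution to the same order. The bounds hold for multicomponent bosons or fermions in a smooth external potential and are uniform in the interaction strength, including the Tonks-Girardeau limit. For $N$ particles on a ring, any power of $N$ greater than one is a sufficient number of modes. The results are asymptotic, and the constants are not optimized.
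\end{abstract}

\maketitle

\section{Introduction}

A contact interaction produces a cusp in the wave function wherever two particles meet. A finite product basis resolves the cusp poorly, which limits the accuracy of exact diagonalization for strongly interacting ultracold atoms. Here we show that the resulting error can be made smaller than any given power of the number of modes, using a Hermitian Hamiltonian with only one- and two-body terms.

With $M$ plane waves and the bare interaction, the energy error decays as $M^{-1}$. Ernst, Hallwood, Gulliksen, Meyer, and Brand \cite{Ernst} proposed to replace the coupling $g$ by $g/(1+g/g_0)$, with $g_0$ fitted to the energy of the Tonks-Girardeau (TG) gas \cite{Girardeau}. They derived this form for two particles and tested it for small systems against the Lieb-Liniger solution \cite{LL} and other exact results. Their data also suggest that about $2N$ modes maintain a fixed relative accuracy for $N$ bosons at all couplings. For $N>2$ their method has no error bound.

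Later work has improved the convergence. Effective interactions built from the exact two-body solution are efficient in harmonic traps \cite{Rotureau,Lindgren,Brauneis}. For spin-$1/2$ fermions, Jeszenszki \emph{et al.} \cite{Jeszenszki} found errors of order $M^{-2}$ with a renormalized coupling and $M^{-3}$ with a transcorrelated Hamiltonian, which is non-Hermitian and has three-body terms. Klein, Lee, and Mei\ss ner \cite{Klein} reached fourth order in the lattice spacing for attractive bosons by Symanzik improvement, using a fitted three-body force. That program can formally be continued by adding further many-body operators. These rates rest on numerical evidence and power counting. Tensor networks with local or interparticle bases also reach high accuracy \cite{Dutta,Shankar,Yang}. We know of no earlier proof that a two-body Hamiltonian can attain arbitrary order for general $N$.

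We first show that a single rescaled coupling cannot do better than $M^{-2}$. We then construct the new Hamiltonian and state its error bound, Theorem~\ref{thm}, which is proved in Sec.~\ref{ring}. Some of its modes label correlated states of a few nearby particles. Section~\ref{basis} rewrites it as an effective interaction in a prescribed product basis, and Sec.~\ref{trap} treats harmonic and double-well traps.

\section{Theoretical background}

\subsection{Finite basis-set expansion}

We set $\hbar^2/2m=1$ and consider, on a ring of unit length,
\begin{equation}
H=\sum_{i=1}^N\bigl[-\partial_i^2+V(x_i)\bigr]+g\sum_{i<j}\delta(x_i-x_j),
\end{equation}
with smooth $V\ge0$ and $0\le g\le\infty$. Distances $|x-y|$ are measured along the ring. The operator is defined by the quadratic form
\begin{equation}\label{form}
Q[\Psi]=\|\nabla\Psi\|^2+\sum_i\langle\Psi,V(x_i)\Psi\rangle+g\sum_{i<j}\|\tau_{ij}\Psi\|^2
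\end{equation}
on the Sobolev space $H^1$, where $\tau_{ij}\Psi$ is the restriction to $x_i=x_j$. For $g=\infty$ the last term is replaced by the conditions $\tau_{ij}\Psi=0$.

The particles are all bosons or all fermions and belong to $s$ species. We fix the populations $N_1,\dots,N_s$ and impose exchange symmetry within each species. The eigenvalues in this sector are $E_0\le E_1\le\cdots$, with normalized eigenfunctions $\psi_\nu$.

A truncated calculation diagonalizes a number-conserving Hamiltonian with one- and two-body terms for $N$ particles in $M$ modes. We denote its eigenvalues and normalized eigenvectors by $\tilde E_\nu$ and $\tilde\psi_\nu$. The problem is to choose its matrix elements.

\subsection{Two particles on a ring}

Take two identical bosons with $V=0$ and $g>0$, and plane waves $e^{2\pi inx}$ with $|n|\le m=(M-1)/2$. Replace $g$ by any constant $\tilde g$. At total momentum $4\pi j$, $j=0,1$, the available pairs of wave numbers are $(j+n,j-n)$ with $|n|\le m-j$, and the interaction has rank one. The lowest energy $8\pi^2j^2+e_j$ therefore satisfies
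\begin{equation}
\frac1{\tilde g}=F_{m-j}(e_j),\qquad F_m(e)=\sum_{|n|\le m}\frac1{e-8\pi^2n^2}.
\end{equation}
In the exact problem, $e_0$ and $e_1$ both equal the root $e\in(0,2\pi^2]$ of $F_\infty(e)=1/g$.

Suppose that both approximations lie within $e/2$ of $e$. Then
\begin{equation}
|F_{m-1}(e_1)-F_{m-1}(e_0)|=\frac{2}{8\pi^2m^2-e_0}\ge\frac1{4\pi^2m^2}.
\end{equation}
The derivative of $F_{m-1}$ is bounded on this interval, uniformly in $m$, so $|e_1-e_0|\ge cM^{-2}$ with $c>0$. Whatever $\tilde g$ is chosen, one of the two levels has an error of at least this order.

\subsection{Effective two-body Hamiltonian}\label{construction}

Fix an integer $p\ge1$ and $0<\beta<1$, and set
\begin{equation}\label{param}
q=16p+56,\quad r=\lceil10q/\beta\rceil,\quad k=\lceil5r^2/\beta\rceil,\quad
h=\lceil M^{1-\beta/2}\rceil^{-1},\quad a=h^q,\quad\eta=h^{\beta/(4r)}.
\end{equation}
Through Sec.~\ref{ring}, $C$ denotes constants that depend only on $p$, $\beta$, and $s$, and $M$ is large in terms of these three numbers.

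\emph{Fine lattice.} Divide the ring into sites of length $a$. Lattice states are wave functions that are constant on each product of sites. Define the Hubbard Hamiltonian $H_a$ by
\begin{equation}\label{hubbard}
Q_a[u]=\|\nabla^au\|^2+\sum_i\langle u,V(x_i)u\rangle+\frac{\tilde g}{a}\sum_{i<j}\|1_{ij}u\|^2,\qquad\tilde g=\min(g,a^{-1/2}).
\end{equation}
Here $\nabla_i^a$ is the forward difference quotient in $x_i$, and $1_{ij}$ indicates that particles $i$ and $j$ share a site. Split each of the $1/h$ periods of length $h$ into a single site, called a \emph{link}, and the remaining interval, called a \emph{cell}.

\emph{Cell states.} The positions of $n$ particles cut a cell into gaps $t_0,\dots,t_n$ with sum $h-a$. Introduce the geometric mesh $\xi_l=h(1+\eta)^{-l}$, $0\le l\le l_*$, ending at the first point with $\xi_l\le a^5$. A \emph{patch} is the set of ordered configurations in which a specified gap $t_j$ is the largest and every other gap lies in a specified mesh interval.

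Consider functions supported on one patch, with a definite sequence of species, that are polynomials of degree less than $k$ in each $t_i$, $i\ne j$. Extend them by exchange symmetry and call their span $X_n$. Let $X_0$ be the span of the vacuum. Let $A$ be the orthogonal projector onto lattice states, that is, averaging over sites, and put $Y_n=AX_n$. For $n\le r$ choose an orthonormal basis $|n\alpha\rangle$ of $Y_n$ with definite populations. These states depend on neither $g$ nor $V$, and
\begin{equation}\label{dim}
\dim Y_n\le s^n(n+1)(kl_*)^n\le Ch^{-\beta/4}|\ln h|^r.
\end{equation}
Let $\Pi$ project onto the lattice states in which every cell is in $\bigoplus_{n\le r}Y_n$. The links are unrestricted.

\emph{Modes.} We now represent $\Pi H_a\Pi$ exactly by one- and two-body terms. Each link keeps its $s$ modes $b_\sigma$. Each cell receives \emph{label} modes $c_{n\alpha}$, $1\le n\le r$, and \emph{filler} modes $d_2,\dots,d_r$. All modes have the statistics of the particles. We identify
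\begin{equation}\label{code}
|n\alpha\rangle\ \longleftrightarrow\ c_{n\alpha}^\dagger d_n^\dagger d_{n-1}^\dagger\cdots d_2^\dagger|0\rangle,
\end{equation}
with no fillers for $n=1$. Both sides contain $n$ particles. By Eq.~(\ref{dim}), the number of modes is at most $Ch^{-1-\beta/4}|\ln h|^r\le CM^{1-\beta/4}\ln^rM\le M$. We add idle modes to make it exactly $M$.

Call a state \emph{physical} if the idle modes are empty and every cell is empty or of the form (\ref{code}). Equation~(\ref{code}) defines an isometry $J$ from the span of the physical states onto the range of $\Pi$. We set $J=0$ on the orthogonal complement.

The operator $H_a$ consists of terms on a link, terms $H_I$ inside a cell $I$, and hopping terms $-a^{-2}(b_\sigma^\dagger B+B^\dagger b_\sigma)$. Here $B$ annihilates a particle of species $\sigma$ on the cell site next to the link. Keep the link terms, and replace $H_I$ and $B$ by
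\begin{align}
\hat H_I&=\sum_{n,\alpha,\alpha'}\langle n\alpha'|H_I|n\alpha\rangle\,c_{n\alpha'}^\dagger c_{n\alpha},\\
\hat B&=\sum_\alpha\langle0|B|1\alpha\rangle\,(1-\hat n_1)c_{1\alpha}
+\sum_{n=2}^r\sum_{\alpha,\alpha'}\langle n-1,\alpha'|B|n\alpha\rangle\,c_{n-1,\alpha'}^\dagger d_nc_{n\alpha},
\end{align}
where $\hat n_j=\sum_{n\ge j}\sum_\alpha c_{n\alpha}^\dagger c_{n\alpha}$. Call the result $\hat H$. It has at most two-body terms, because $\hat B$ is multiplied only by a single link operator.

On the states (\ref{code}), the operators $\hat H_I$, $\hat B$, and $\hat B^\dagger$ act as the projections of $H_I$, $B$, and $B^\dagger$. In particular, the factor $1-\hat n_1$ prevents $\hat B^\dagger$ from creating a second label in an occupied cell. Fermionic signs between cells agree because Eq.~(\ref{code}) preserves particle number. Hence the physical subspace is invariant under $\hat H$, which equals $J^\dagger H_aJ$ there. Its complement is invariant by Hermiticity.

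To lift the complement, define
\begin{equation}\label{Htilde}
\tilde H=\hat H+\Gamma\Bigl\{\hat N_{\rm idle}+\sum_{\rm cells}\Bigl[\hat n_1(\hat n_1-1)+\sum_{j=2}^r(d_j^\dagger d_j-\hat n_j)^2\Bigr]\Bigr\}.
\end{equation}
The operator in braces is at most two-body. It vanishes on the physical subspace and is at least one on the complement. Take $\Gamma=M^2\Sigma+M^4$, where $\Sigma$ is the sum of the moduli of the normal-ordered coefficients of $\hat H$. For $N\le M$ each monomial has norm at most $M^2$, so all unphysical eigenvalues are at least $M^4$.

The populations are conserved one-body operators, obtained by assigning to each label the populations of its state and to the fillers none. We diagonalize $\tilde H$ with $N$ particles and the given populations. Its matrix elements require only linear algebra for at most $r$ particles in one cell. Their cost is polynomial in $M$ and independent of $N$.

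\begin{theorem}\label{thm}
There is an $M_0=M_0(p,\beta,s)$ such that the following holds for all $M\ge M_0$, all $0\le g\le\infty$, and all $N$ and populations. Let $\omega\ge1$ satisfy
\begin{equation}\label{window}
N\sqrt\omega\le M^{1-\beta},\qquad\|V^{(l)}\|_\infty\le\omega^{1+l/2}\quad(0\le l\le k).
\end{equation}
\begin{enumerate}
\item[(i)] Every level with $E_\nu\le E_0+\omega$ satisfies $|\tilde E_\nu-E_\nu|\le M^{-p}$.
\item[(ii)] If such a level is simple and at least $\Delta\in(0,1]$ away from the others, then $\|J\tilde\psi_\nu-\psi_\nu\|\le M^{-p}/\Delta$ for a suitable phase.
\item[(iii)] Every normalized superposition $\Psi$ of levels up to $E_0+\omega$ satisfies
\[
\|Je^{-it\tilde H}J^\dagger\Psi-e^{-itH}\Psi\|\le(1+|t|)M^{-p}.
\]
\end{enumerate}
\end{theorem}

For a fixed potential, $\omega$ can be taken independent of $N$, so $O(N^{1/(1-\beta)})$ modes suffice for the ground state. For fermions, which need $M\ge N$, no exponent below one is possible.

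\subsection{Connection to block and composite-particle methods}

Several ingredients have precedents. A finite coupling represents the TG limit in Ref.~\cite{Ernst}, and the Hubbard discretization is standard \cite{Muth}. Dutta \emph{et al.} \cite{Dutta} use piecewise polynomial few-particle states on spatial segments, which is the closest precedent for our cell states. Geometric meshes come from the $hp$ finite element method \cite{Guo}. Assigning an operator to each cluster state, subject to a constraint, is the idea of composite-particle mappings \cite{Huerga,Zhao}. The links resemble the mediators used to simplify many-body terms in spin systems \cite{Oliveira}.

Our contributions are the exact two-body representation at unchanged particle number and the error analysis that follows.

\section{Particles in a ring}\label{ring}

Put $\kappa=N\sqrt\omega$. Equations~(\ref{param}) and (\ref{window}) imply
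\begin{equation}\label{small}
N\le\kappa\le h^{-1},\qquad(\kappa h)^r\le h^{\beta r/2}\le a^5,\qquad\eta^{2k}\le h^{5r/2}\le h^{2r}a^5.
\end{equation}
Let $\cB$ be the unit ball in the span of the levels up to $E_0+\omega$, so that $(H-E_0)\cB\subset\omega\cB$. For $\Psi\in\cB$ and real Lipschitz $w$, we use the localization formula \cite{Cycon}
\begin{equation}\label{ims}
Q[w\Psi]=\re\langle w^2\Psi,H\Psi\rangle+\bigl\||\nabla w|\Psi\bigr\|^2.
\end{equation}
The weight $w$ need not be symmetric.

\subsection{Removing particles}

Let $\mu=\omega+300N^2$ for fermions and $\mu=\omega+\min(300N^2,gN)$ for bosons. Then $\omega\le\mu\le301\kappa^2$.

\begin{lemma}\label{remove}
We have $E_0\le N\mu$. If $S$ is a set of particles and $u$ in the form domain has the required symmetry in the other variables, then
\begin{equation}\label{local}
\|\nabla_Su\|^2+g\sum_{i\in S,\,j\notin S}\|\tau_{ij}u\|^2\le Q[u]-E_0\|u\|^2+|S|\mu\|u\|^2.
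\end{equation}
\end{lemma}

\begin{proof}
We show that adding a particle of any species to a system of fewer than $N$ particles raises the ground-state energy by at most $\mu$. Let $\Phi$ be the normalized ground state of the smaller system, and let $\rho=1/(8N)$. By averaging over the ring, there is a point $z$ such that, with probability at least $1/2$, no particle is within $2\rho$ of $z$.

Let $w$ rise linearly from zero to one as $\min_j|x_j-z|$ goes from $\rho$ to $2\rho$. By Eq.~(\ref{ims}), replacing $\Phi$ by $w\Phi/\|w\Phi\|$ costs at most $2\rho^{-2}$. Put the new particle in the orbital $\cos[\pi(x-z)/(2\rho)]$ on $|x-z|<\rho$ and (anti)symmetrize. The terms have disjoint supports and no new contact energy. The total cost is at most $(2+\pi^2/4)\rho^{-2}+\omega\le300N^2+\omega$.

For bosons, the ground-state energy is also the minimum of $Q$ without symmetry conditions. A constant orbital for the new particle therefore gives the bound $gN+\omega$.

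Iteration gives $E_0\le N\mu$ and shows that the particles outside $S$ have energy at least $E_0-|S|\mu$. Dropping nonnegative terms from Eq.~(\ref{form}) yields Eq.~(\ref{local}).
\end{proof}

In particular, $\Lambda:=1+E_0+\omega\le Ch^{-3}$.

\subsection{Number of particles in a cell}

\begin{lemma}\label{number}
For $\Psi\in\cB$ and $n\le r+1$, the probability that a given cell contains at least $n$ particles is at most $C(\kappa h)^n$.
\end{lemma}

\begin{proof}
Choose $z$ in the cell and put $\ell=\mu^{-1/2}$, $\phi(x)=e^{-|x-z|/\ell}$, and $N_\phi=\sum_i\phi(x_i)$. Note that $\ell\le1$ and $\kappa\ell\ge301^{-1/2}$. We first prove
\begin{equation}\label{moments}
m_n:=\sup_{\Psi\in\cB}\langle\Psi,N_\phi^n\Psi\rangle\le C(\kappa\ell)^n.
\end{equation}
For bosons with $gN\le\omega$, this follows from $N_\phi\le N\le\sqrt2\kappa\ell$. For the remaining bosonic cases, $\mu\le2g\kappa$.

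Let $w_i=\phi(x_i)^{1/2}N_\phi^{n/2}$ and $u_i=w_i\Psi$. Then $\sum_iw_i^2=N_\phi^{n+1}$ and $|\nabla w_i|\le(n+1)w_i/(2\ell)$. The Cauchy-Schwarz inequality gives $|\langle N_\phi^{n+1}\Psi,(H-E_0)\Psi\rangle|\le\omega m_{n+1}$. Summing Eqs.~(\ref{ims}) and (\ref{local}) with $S=\{i\}$, we obtain
\begin{equation}\label{weighted}
\sum_i\Bigl[\|\partial_iu_i\|^2+g\sum_{j\ne i}\|\tau_{ij}u_i\|^2\Bigr]\le C\mu m_{n+1}.
\end{equation}

Call particle $i$ crowded if another particle of its species is within $\rho=\theta/\kappa$ of it. At fixed other coordinates, the crowded values of $x_i$ split into intervals of length at most $\rho$. Each ends at such a particle $x_j$, with at most two intervals for each $j$. On each interval,
\[
\int|u_i|^2dx_i\le2\rho|\tau_{ij}u_i|^2+2\rho^2\int|\partial_iu_i|^2dx_i.
\]
The contact term vanishes for fermions and for $g=\infty$. By Eq.~(\ref{weighted}), crowded particles thus contribute at most $C(\theta+\theta^2)m_{n+1}$ to $\sum_i\|u_i\|^2$. Choose the constant $\theta$ to make this at most $m_{n+1}/2$.

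Uncrowded particles of one species are at least $\rho$ apart. The sum of $\phi(x_i)$ over all uncrowded particles is therefore at most $2s(1+\ell/\rho)\le C\kappa\ell$. Hence $m_{n+1}\le m_{n+1}/2+C\kappa\ell m_n$. Since all moments are finite and $m_0=1$, Eq.~(\ref{moments}) follows.

To pass from the scale $\ell$ to $h$, we use a semigroup version of the density inequalities of Ref.~\cite{HO}. Put $t=1/\mu$ and $\Psi'=e^{t(H-E_0)}\Psi\in e\cB$. For a set $S$ of $n$ particles, let $F(x_S)$ and $F'(x_S)$ be the norms of $\Psi$ and $\Psi'$ in the other variables.

Write $H$ as the form sum of the Hamiltonian $H_S$ of the particles in $S$ and the remainder $H'$. The kernel of $e^{-tH_S}$ is nonnegative and bounded by the free heat kernel. The operator $H'$ acts at fixed $x_S$ and is at least $E_0-n\mu$ there. For two nonnegative self-adjoint operators with a densely defined form sum, $(e^{-tH_S/j}e^{-tH'/j})^j$ converges strongly to $e^{-tH}$ \cite{Kato}. It follows that $F\le e^ne^{t\nabla_S^2}F'$, and by Jensen's inequality $F^2\le e^{2n}e^{t\nabla_S^2}F'^2$.

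For $x$ in the cell, the one-particle heat kernel from $y$ to $x$ at time $\ell^2$ is at most $C\phi(y)/\ell$, because $h\le C\ell$. Integrating each variable in $S$ over the cell and summing over $S$ bounds the probability by $C(h/\ell)^nm_n\le C(\kappa h)^n$.
\end{proof}

\subsection{Smoothness between collisions}

The wave function is smooth under a rigid translation of a group of particles, as long as the group stays away from the others. Define
\[
D_S=\sum_{i\in S}\partial_i,\qquad\Omega(\rho)=\{x:|x_i-x_j|>\rho\text{ for all }i\in S,\ j\notin S\}.
\]

\begin{lemma}\label{smooth}
For $\Psi\in\cB$, $|S|\le r$, $n\le k$, and $0<\rho\le1/\kappa$, we have $\|D_S^n\Psi\|_{L^2(\Omega(\rho))}\le C\rho^{-n}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\Psi$ and $\rho$ at once. The case $n=0$ is trivial. Within $\Omega(0)$, translating the group preserves the kinetic term and all contact terms. Thus $u=D_S^n\Psi$ solves $(H-E_0)u=f$ weakly there, with
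\[
f=D_S^n(H-E_0)\Psi-\sum_{l=1}^n\binom nl\Bigl[\sum_{i\in S}V^{(l)}(x_i)\Bigr]D_S^{n-l}\Psi.
\]
The induction hypothesis, Eq.~(\ref{window}), and $\omega\le\rho^{-2}$ give $\|f\|_{L^2(\Omega(\rho/2))}\le C\rho^{-n-2}$.

Let $w$ be a function of the distance between the group and the other particles, equal to one on $\Omega(\rho)$ and zero outside $\Omega(2\rho/3)$, with $|\nabla w|\le C/\rho$. If there are no other particles, take $w=1$. Testing the equation with $w^2u$ gives
\[
Q[wu]-E_0\|wu\|^2=\re\langle w^2u,f\rangle+\bigl\||\nabla w|u\bigr\|^2\le C\rho^{-2n-2}.
\]
Equation~(\ref{local}) and $\mu\le301\rho^{-2}$ now give $\|\nabla_S(wu)\|\le C\rho^{-n-1}$, which implies the claim for $n+1$.

To justify the test function for $n\ge1$, first replace the last derivative in $u$ by a difference quotient along the translation. After multiplication by $w$, this lies in the form domain by the preceding induction step, also for $g=\infty$. The same estimate bounds its form norm uniformly in the increment. The weak limit places $wu$ in the form domain and gives the differentiated equation.
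\end{proof}

\subsection{Truncation to the cell states}

\begin{lemma}\label{compress}
For $\Psi\in\cB$ we have $\|(1-\Pi)A\Psi\|\le Ca^2$.
\end{lemma}

\begin{proof}
Let $P_I$ project the continuum Fock space of cell $I$ onto $\bigoplus_{n\le r}X_n$. There are three contributions to $\|(1-P_I)\Psi\|^2$.

First, configurations with more than $r$ particles in the cell have weight at most $Ca^5$, by Lemma~\ref{number} and Eq.~(\ref{small}).

Second, consider configurations with a gap smaller than $a^5$. The one-dimensional inequality $\sup|f|^2\le\|f\|^2+2\|f\|\|f'\|$ bounds their weight by $CN^2a^5\Lambda^{1/2}\le Ca^5h^{-4}$.

Third, all remaining configurations with an occupied cell lie in patches. Fix a patch with largest gap $t_j$ and an ordered list of its $n\le r$ particles. The patch is contained in a box of mesh intervals for the $t_i$, $i\ne j$. Throughout that box,
\[
t_j\ge\frac{h-a}{r+1}-\eta h\ge\frac h{2r+2},
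\]
so the whole box consists of ordered configurations in the cell.

In these coordinates $\partial/\partial t_i=\pm D_S$, where $S$ contains the particles between gaps $i$ and $j$. If $t_i$ ranges over $[\xi,(1+\eta)\xi]$, this group is at least $\xi/(2r+2)$ away from every other particle. Projection onto polynomials of degree less than $k$ in $t_i$ has $L^2$ error at most $(\eta\xi)^k\|D_S^k\Psi\|$, with the norm taken over the box and the coordinates outside the cell. By Lemma~\ref{smooth}, this is at most $C\eta^k$.

Projecting successively in all $n$ gaps and restricting to the patch leaves an error of at most $C\eta^k$. There are at most $Cl_*^rN^r\le Ch^{-2r}$ choices of patch and list. Their total squared error is at most $Ch^{-2r}\eta^{2k}\le Ca^5$.

Thus $\|(1-P_I)\Psi\|^2\le Ca^5h^{-4}$. The projector $A$ factorizes over cells and links and maps $X_n$ into $Y_n$. Hence the factor $\Pi_I$ of $\Pi$ obeys $(1-\Pi_I)AP_I=0$, so $\|(1-\Pi_I)A\Psi\|\le\|(1-P_I)\Psi\|$. Finally, $1-\Pi\le\sum_I(1-\Pi_I)$ gives a squared error of at most $Ca^5h^{-5}\le Ca^4$.
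\end{proof}

\subsection{Lattice error}

Let $R=(H+1)^{-1}$, and let $R_*$ be the continuum resolvent with coupling $\tilde g$. Write $\|\Psi\|_*^2=Q[\Psi]+\|\Psi\|^2$, evaluated with coupling $\tilde g$, and $\|u\|_a^2=Q_a[u]+\|u\|^2$. Put $\gamma=N^{3/2}a^{1/4}$.

\begin{lemma}\label{lattice}
We have $\|R_*-R\|\le3a^{1/2}$. For $\Psi\in H^1$,
\begin{equation}\label{down}
\|A\Psi\|_a\le(1+C\gamma)\|\Psi\|_*,\qquad\|A\Psi-\Psi\|\le\gamma\|\Psi\|_*.
\end{equation}
The multilinear interpolant $u^\sharp$ of a lattice state $u$ satisfies
\begin{equation}\label{up}
\|u^\sharp\|_*\le(1+C\gamma)\|u\|_a,\qquad\|u^\sharp-u\|\le\gamma\|u\|_a.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim we may assume $g>\tilde g=a^{-1/2}$ and drop exchange symmetry. By the Feynman-Kac formula, the resolvents have nonnegative symmetric kernels that decrease when a repulsive term is added. The Schur test then gives $\|R_*-R\|\le\sup v$, where $v=(R_*-R_{g=\infty})1$.

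For each pair, $R_*1\le f(x_i-x_j)$, where $(1-2\partial^2+\tilde g\delta)f=1$ on the ring. The Green function of $1-2\partial^2$ has $G(0)\ge1/(2\sqrt2)$, so $f(0)=[1+\tilde gG(0)]^{-1}\le3/\tilde g$. Thus $v\le3/\tilde g$ on the contact planes. Away from them, $[-\nabla^2+\sum_iV(x_i)+1]v=0$. The weak maximum principle gives $v\le3/\tilde g$ everywhere.

Next, comparing $\Psi$ with its value at $x_i=x_j$ within one site gives
\begin{equation}\label{trace}
\bigl|a^{-1/2}\|1_{ij}\Psi\|-\|\tau_{ij}\Psi\|\bigr|\le a^{1/2}\|\partial_i\Psi\|.
\end{equation}
The projector $A$ commutes with $1_{ij}$ and $\nabla_i^a$. Therefore $\|1_{ij}A\Psi\|\le\|1_{ij}\Psi\|$ and $\|\nabla^aA\Psi\|\le\|\nabla\Psi\|$. The Poincar\'e inequality gives $\|A\Psi-\Psi\|\le a\|\nabla\Psi\|$.

The interpolant $u^\sharp$ is the average of $u$ over a centered cube of side $a$. Hence $\|u^\sharp\|\le\|u\|$ and $\|\nabla u^\sharp\|\le\|\nabla^au\|$. Averaging one coordinate at a time gives $\|u^\sharp-u\|\le a\sqrt N\|\nabla^au\|$. With Eq.~(\ref{trace}), this yields
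\[
\|\tau_{ij}u^\sharp\|\le a^{-1/2}\|1_{ij}u\|+2\sqrt{Na}\,\|\nabla^au\|.
\]

Neither map increases the norm or the kinetic energy. In units of the square root of the original kinetic energy, the square root of the potential energy increases by at most $\kappa a\le\gamma$. That of the contact energy increases by at most $2N\sqrt{N\tilde ga}\le2\gamma$. The triangle inequality proves Eqs.~(\ref{down}) and (\ref{up}).
\end{proof}

\subsection{Energies and time evolution}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\tilde R=J(\tilde H+1)^{-1}J^\dagger$. By Sec.~\ref{construction},
\begin{equation}\label{var}
\langle f,\tilde Rf\rangle=\sup_{u=\Pi u\ne0}\frac{|\langle f,u\rangle|^2}{\|u\|_a^2}=\sup_{u=\Pi u}\bigl[2\re\langle f,u\rangle-\|u\|_a^2\bigr].
\end{equation}
For $\|f\|=\|u\|_a=1$, Eq.~(\ref{up}) gives $|\langle f,u\rangle|\le(1+C\gamma)\langle f,R_*f\rangle^{1/2}+\gamma$. With the first claim of Lemma~\ref{lattice}, this shows $\tilde R\le R+C\gamma$.

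Conversely, let $f\in\cB$, $\Psi=Rf\in\cB$, and $u=\Pi A\Psi$. Since $\tilde g\le g$, we have $\|\Psi\|_*^2\le\langle f,Rf\rangle\le1$. Since $\|H_a+1\|\le CN^2a^{-2}$, Lemma~\ref{compress} gives $\|u-A\Psi\|_a\le CNa\le C\gamma$. Insert $u$ into the last expression of Eq.~(\ref{var}) and use Eq.~(\ref{down}). For a suitable $\varepsilon=C\gamma$, the two bounds are
\begin{equation}\label{twosided}
\tilde R\le R+\varepsilon,\qquad\langle f,\tilde Rf\rangle\ge\langle f,Rf\rangle-\varepsilon\quad(f\in\cB).
\end{equation}

The operator $Z=R+\varepsilon-\tilde R$ satisfies $0\le Z\le2$, so $\|Zf\|^2\le2\langle f,Zf\rangle\le4\varepsilon$ on $\cB$. Consequently
\begin{equation}\label{resolvent}
\|(\tilde R-R)f\|\le3\sqrt\varepsilon\quad(f\in\cB).
\end{equation}
Our parameters, together with $M\le h^{-2}$, give
\[
\zeta:=3\sqrt\varepsilon\Lambda^2\le Ch^{-3/4}a^{1/8}h^{-6}=Ch^{2p+1/4}=o(M^{-p}).
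\]

(i) The min-max principle and Eq.~(\ref{twosided}) give $|(\tilde E_\nu+1)^{-1}-(E_\nu+1)^{-1}|\le\varepsilon$ for $E_\nu\le E_0+\omega$. The unphysical levels do not affect the counting, because they are at least $M^4$, whereas $\Lambda\le CM^3$. Hence $|\tilde E_\nu-E_\nu|\le2\varepsilon\Lambda^2\le\zeta$.

(iii) Put $\Psi(t)=e^{-itH}\Psi$ and $\Phi(t)=(\tilde H+1)^{-1}J^\dagger(H+1)\Psi(t)$. Direct calculation gives
\begin{equation}\label{residual}
J\Phi-\Psi=(\tilde R-R)(H+1)\Psi,\qquad i\dot\Phi-\tilde H\Phi=J^\dagger(\tilde R-R)(H+1)^2\Psi.
\end{equation}
By Eq.~(\ref{resolvent}), both have norm at most $\zeta$ at all times. Duhamel's formula bounds the error in (iii) by $(2+|t|)\zeta$.

(ii) The claim is trivial if $\Delta\le M^{-p}/2$. Otherwise $\zeta=o(\Delta)$. The bound in the proof of (i) for the lower levels, and $\tilde R\le R+\varepsilon$ for the higher ones, place all other eigenvalues of $\tilde H$ at least $\Delta/2$ from $E_\nu$. For $\Psi=\psi_\nu$, Eq.~(\ref{residual}) gives $\|J\Phi(0)-\psi_\nu\|\le\zeta$ and $\|(\tilde H-E_\nu)\Phi(0)\|\le\zeta$. The component of $\Phi(0)$ orthogonal to $\tilde\psi_\nu$ thus has norm at most $2\zeta/\Delta$. Normalizing gives an error of at most $C\zeta/\Delta$.
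\end{proof}

\section{Bosons in a prescribed basis}\label{basis}

The scheme of Ref.~\cite{Ernst} keeps a given product basis and changes only the interaction. Our Hamiltonian can be put in this form if the interaction may depend on $N$, as the fitted $g_0$ does. Fix an orthonormal one-particle basis in $H^1$, for example plane waves. Let $P_M$ project onto its first $M$ elements, and let $T=P_M(-\partial^2+V)P_M$.

\begin{corollary}
For $N\ge2$ identical bosons there is a Hermitian two-body interaction $W$ on these $M$ modes such that $\sum_iT_i+\sum_{i<j}W_{ij}$ satisfies Theorem~\ref{thm}(i). For fixed $N$, $g$, $V$, and a simple level, its eigenvector, read as an ordinary product-basis expansion, converges in norm to $\psi_\nu$ up to a phase.
\end{corollary}

\begin{proof}
The link modes and the labels $c_{1\alpha}$ correspond to orthonormal one-particle functions. Let $\mathfrak h$ be their span. A singular value decomposition gives an orthonormal basis $f_j$ of $\mathfrak h$ and orthonormal $e_j$ in the range of $P_M$ with $P_Mf_j=\lambda_je_j$ and $0\le\lambda_j\le1$. Extend $f_j\mapsto e_j$ to a unitary $U$ from the $M$ modes onto that range. Since $1-\lambda_j\le1-\lambda_j^2$,
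\begin{equation}\label{polar}
\|Uf-f\|\le\sqrt2\,\|(1-P_M)f\|\qquad(f\in\mathfrak h).
\end{equation}
Under $U$, the operator $\tilde H$ becomes $\sum_iT_i'+\sum_{i<j}W_{ij}'$. The first claim follows by setting $W_{ij}=W_{ij}'+(T_i'+T_j'-T_i-T_j)/(N-1)$.

For the second claim, keep $\omega$ fixed. By Lemma~\ref{number}, the probability in $\psi_\nu$ that any cell holds two or more particles is $O(h)$. Let $\chi$ be the physical component of $\tilde\psi_\nu$ without such cells. Theorem~\ref{thm}(ii) gives $J\chi\to\psi_\nu$ and $\|\tilde\psi_\nu-\chi\|\to0$. On $\chi$, the map $J$ is the ordinary product expansion in $\mathfrak h$. Applying Eq.~(\ref{polar}) to one particle at a time gives $\|U^{\otimes N}\chi-J\chi\|\le\sqrt2\sum_i\|(1-P_M)_iJ\chi\|\to0$.
\end{proof}

\section{Particles in a harmonic potential or a double well}\label{trap}

\begin{corollary}
Let $V\ge0$ be smooth on the line, with $V(x)\to\infty$ as $|x|\to\infty$ and $|V^{(l)}(x)|\le C_l(1+x^2)$ for all $l$. Fix $p$, the populations, and a finite number of lowest levels. For large $M$, the Hamiltonian (\ref{Htilde}) on a suitable ring reproduces these levels with error $O(M^{-p})$, uniformly in $0\le g\le\infty$.
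\end{corollary}

This includes both traps studied in Ref.~\cite{Ernst}.

\begin{proof}
Take a ring of length $L=M^{1/10}$. Use a smooth cutoff on the scale $L$ to interpolate between $V$ on $|x|\le L/4$ and the constant $L^2$ on $|x|\ge L/3$. Trial states with the particles in disjoint intervals bound the levels in question, on the line and on the ring, by a constant $E_*$ independent of $g$ and $L$.

Outside a fixed interval, both potentials exceed $E_*+2$. Apply Eq.~(\ref{ims}) to an eigenfunction $\psi$, with bounded approximations to $w=\exp(\max_i|x_i|)$. Since $|\nabla w|\le w$, this bounds $\|w\psi\|$ uniformly in $g$ and $L$. Cutting off the eigenfunctions of either problem between $L/8$ and $L/4$ gives trial functions for the other. By Eq.~(\ref{ims}) and the min-max principle, their levels differ by $O(e^{-L/8})$.

After scaling the ring to unit length, the levels are $O(L^2)$ and the $l$th derivative of the potential is $O(L^{4+l})$. Theorem~\ref{thm} applies with $\beta=1/2$ and $\omega=L^5=M^{1/2}$. Scaling back only reduces the error.
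\end{proof}

\section{Conclusion}

A Hermitian Hamiltonian with one- and two-body terms on $M$ modes can reproduce the low-energy physics of a repulsive one-dimensional gas to any prescribed order in $1/M$. It needs no fitted parameters or three-body forces, and its error bound is uniform up to the TG limit. A number of modes nearly linear in $N$ suffices, close to the scaling suggested by the data of Ref.~\cite{Ernst}. At fixed $N$, an energy error $\epsilon$ requires a Hilbert space of dimension $O(\epsilon^{-N/p})$ for any $p$, compared with order $\epsilon^{-N/4}$ for a fourth-order scheme.

The result is asymptotic. The threshold $M_0$ from our proof is far beyond practical basis sizes, and the matrix elements can be as large as $M^{O(p)}$. The construction does not preserve continuous translation symmetry, and high-order accuracy of the wave function requires the map $J$. We have not tested whether a version with small $r$ and $k$ is competitive at moderate $M$.

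\end{document}
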